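\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[A $p$-group plus a large cyclic group]{The Erd\H{o}s--Ginzburg--Ziv constant of a $p$-group plus a large cyclic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Ginzburg--Ziv constant and the $\eta$-constant of $P\oplus C_n$ are determined for every finite abelian $p$-group $P$ and every sufficiently large multiple $n$ of its exponent. They are equal to $2n+2\sD(P)-3$ and $n+2\sD(P)-2$, where $\sD(P)$ is the Davenport constant of $P$.
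\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group of exponent $\exp(G)$. Its Erd\H{o}s--Ginzburg--Ziv constant $\mathsf{s}(G)$ is the least length that forces a sequence over $G$ to contain $\exp(G)$ terms with sum $0$. If any number of terms between $1$ and $\exp(G)$ is allowed, one obtains the constant $\eta(G)$, and if any positive number of terms is allowed, the Davenport constant $\sD(G)$.

We refer to \cite{GaoGero} for a survey of these invariants. All three are known for groups of rank at most two (see \cite{Reiher} and \cite[Theorem 5.8.3]{GHK}). In higher rank, much work concerns groups of large exponent, that is, groups $H\oplus C_n$ where $C_n$ is cyclic of order $n$ and $n$ is a large multiple of $\exp(H)$. One has
\begin{equation}\label{lower}
\mathsf{s}(H\oplus C_n)-n+1\ \ge\ \eta(H\oplus C_n)\ \ge\ n+2\sD(H)-2
\end{equation}
whenever $\exp(H)\mid n$ (see \cite[Lemma 5.7.2]{GHK} and \cite[Lemma 3.2]{Edel}). Fan, Gao, Wang and Zhong \cite{FGWZ} showed that the first inequality is an equality for large $n$. The problem that remains is to find the common value.

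For $H=P$ a $p$-group, two kinds of results are available. The first assumes that $n$ is divisible by a power of $p$ that is at least $\sD(P)$. Schmid and Zhuang \cite{SchmidZhuang} conjectured equality throughout \eqref{lower} when $n$ is such a power. After work of Gao, Han and Zhang \cite{GHZ}, Luo \cite{Luo} determined $\eta(P\oplus C_n)$ under this divisibility assumption; see \cite{GirardZotova} for recent progress on $\mathsf{s}(P\oplus C_n)$. The second kind makes no such assumption but treats particular groups $P$. For $C_2^r\oplus C_{2k}$, the family studied by Fan and Zhong \cite{FanZhong}, both constants are known for large $k$ when $r\le 3$; for $r=2$ the extremal sequences are known as well \cite{GSinverse}. To our knowledge, the values for $r\ge4$ and large odd $k$ were not known.

We solve the problem for all $p$-groups. Theorem \ref{main} asserts that
\[
\eta(P\oplus C_n)=n+2\sD(P)-2\quad\text{and}\quad \mathsf{s}(P\oplus C_n)=2n+2\sD(P)-3
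\]
for every multiple $n$ of $\exp(P)$ above an explicit bound. There is no condition on $p$, on the rank of $P$, or on the power of $p$ dividing $n/\exp(P)$. The Davenport constant behaves differently. The formula $\sD(P\oplus C_n)=n+\sD(P)-1$ holds under the divisibility assumption above, but it fails for $C_2^4\oplus C_{2k}$ for every odd $k\ge3$ (see \cite{ChenSavchev,GeroSchneider}).

The inductive method and an inverse theorem for cyclic groups (Section \ref{sec_cyclic}) reduce the problem to one about $2\sD(P)-1$ elements of $P$ carrying rational weights. For integer weights the pigeonhole principle finishes the argument, so the difficulty lies in the denominators. They are removed by Theorem \ref{congruence}, a sharp result on the linear congruences that can hold for all zero-sum subsequences of a sequence. Its proof rests on a degree bound for invariants of infinitesimal group schemes (Section \ref{sec_schemes}), which extends bounds obtained in \cite{Yu,ABC} for the additive basis conjecture.

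\section{Preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$. Our terminology for sequences is that of \cite{GaoGero,GHK}. Thus a \emph{sequence} $S$ over $G$ is a finite multiset of elements of $G$, written multiplicatively; $|S|$ is its length and $\sigma(S)$ its sum. It is \emph{zero-sum} if $\sigma(S)=0$, and \emph{short} if $|S|\in[1,\exp(G)]$.

Put $\sd(G)=\sD(G)-1$. For a subgroup $K$ of $G$ one has the standard inequality
\begin{equation}\label{super}
\sd(K)+\sd(G/K)\le\sd(G).
\end{equation}
If $G\simeq C_{n_1}\oplus\dots\oplus C_{n_r}$ with $n_1\mid\dots\mid n_r$, we put $\sD^*(G)=1+\sum_{i=1}^r(n_i-1)$.

Throughout, $p$ is a prime and $F$ is an algebraically closed field of characteristic $p$. The standard basis of the group algebra $F[G]$ is written $(X^g)_{g\in G}$. For a finite abelian $p$-group $P$, Olson \cite{Olson} proved that $\sD(P)=\sD^*(P)$, and that every product of $\sD(P)$ elements of the form $X^h-1$ vanishes in $F[P]$.

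For a family $(a_j)_{j\in J}$ and $T\subset J$ we write $a(T)=\sum_{j\in T}a_j$ and, in a commutative ring, $a_T=\prod_{j\in T}a_j$. The elements $a(T)$, including $a(\emptyset)=0$, are the \emph{subset sums} of the family.

Every function $f\colon\{0,1\}^J\to F$ is a unique linear combination of the monomials $x_T$ with $T\subset J$. Given real weights $\gamma_j\ge0$ and $f\ne0$, we let $\deg_\gamma f$ be the largest value of $\gamma(T)$ among the monomials of $f$. The monomials attaining it are the \emph{top monomials} of $f$. The \emph{degree} of $f$ is obtained by taking all weights equal to $1$.

\section{Cyclic groups and the inductive method}\label{sec_cyclic}

We use the following inverse theorem of Savchev and Chen \cite{SavchevChen}.

\begin{theorem}\label{SC}
Let $T$ be a sequence over $C_k$ with $|T|>3k/2-1$ and with no zero-sum subsequence of length $k$. Then there are $x\in C_k$, a generator $y$ of $C_k$, and positive integers $a_i$, $b_j$ with $\sum_i a_i<k$ and $\sum_j b_j<k$ such that
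\[
T=\prod_i(x+a_iy)\prod_j(x+y-b_jy).
\]
\end{theorem}

In particular, if $|T|=2k-c$, then at most $c-2$ terms of $T$ lie outside $\{x,x+y\}$. As no element occurs $k$ times, each of $x$ and $x+y$ occurs at least $k-2c$ times.

We lift this information to $H\oplus C_n$ by exchanging terms between the blocks of a decomposition, a technique used for instance in \cite[Section 5]{GSinverse}.

\begin{lemma}\label{blocks}
Let $H$ be a finite abelian group of exponent $q$, let $c=q|H|$, and let $G=H\oplus C_n$ with $n=qk$ and $k\ge5c$. Let $S$ be a sequence over $G$ with $|S|\ge2n-1$ and with no zero-sum subsequence of length $n$. Then there are $x_0,x_1\in qG$ with $\ord(x_1-x_0)=k$ such that, for each $i\in\{0,1\}$, the sequence $S$ has $k-5c$ disjoint subsequences of the form $g^q$ with $qg=x_i$.
\end{lemma}

\begin{proof}
The subgroup $qG$ is cyclic of order $k$ and has index $c$. Call a sequence of $q$ terms from one coset of $qG$ a \emph{block}; its sum lies in $qG$. Grouping the terms of $S$ into blocks leaves at most $c(q-1)$ terms unused, so we can fix $2k-c$ disjoint blocks. No $k$ of their sums add up to $0$. By Theorem \ref{SC} there are $x_0,x_1$ with $\ord(x_1-x_0)=k$, each of which is the sum of at least $k-2c$ of the blocks.

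It suffices to show that fewer than $3c$ of the blocks with sum $x_i$ are nonconstant. Otherwise these blocks contain $c$ disjoint pairs, the two blocks of each pair belonging to the same coset. In each pair, exchange a term of one block with a different element occurring in the other. The two sums become $x_i+z$ and $x_i-z$ with $z\ne0$, and since $k>2$ they are not both equal to $x_{1-i}$. Now at least $c$ block sums lie outside $\{x_0,x_1\}$, while each of $x_0$ and $x_1$ still occurs at least $k-4c\ge c$ times. So no two elements account for all but $c-2$ of the new block sums, contrary to Theorem \ref{SC}.
\end{proof}

Constant blocks are useful for the following reason. Let $B$ be a product of blocks with sum $qg$, one of which is $g^q$. Taking some of the other blocks and some terms of $g^q$, we see that
\begin{equation}\label{allsums}
\text{for each $j\in[0,|B|]$, some subsequence of $B$ has length $j$ and sum $jg$.}
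\end{equation}
This is the hypothesis of the next result \cite[Lemma 4.4]{GSdirect}.

\begin{lemma}\label{eta_to_s}
Let $G$ be a finite abelian group of exponent $n$, and let $S$ be a sequence over $G$ with $|S|=\eta(G)+n-1$. If a subsequence $B$ of $S$ with $|B|\ge\lfloor(n-1)/2\rfloor$ satisfies \eqref{allsums} for some $g\in G$, then some $n$ terms of $S$ have sum $0$.
\end{lemma}

\section{Auxiliary results on infinitesimal group schemes}\label{sec_schemes}

We first recall the standard facts that we need. Gradings are by real numbers and involve no signs.

Let $\cG=\Spec R$, where $R$ is a finite-dimensional commutative graded Hopf algebra over $F$ generated by homogeneous primitive elements of positive degree. The space $\Pi=\Pi(\cG)$ of primitive elements is graded and is spanned by the $p^h$-th powers of the generators. The functor $\Pi$ is an exact anti-equivalence between such group schemes and finite-dimensional positively graded vector spaces with a $p$-semilinear map multiplying degrees by $p$ (see \cite[IV, \S3, no.~6]{DG}). In particular:
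\begin{itemize}
\item A graded subspace $N\subset\Pi$ that is stable under $p$-th powers cuts out a subgroup $\cU$, with $\Pi(\cU)=\Pi/N$ and $\Pi(\cG/\cU)=N$.
\item A decomposition of $\Pi$ into a direct sum of such subspaces gives a tensor decomposition of $R$. The Jordan chains of the $p$-th power map give factors $F[\tau]/(\tau^{p^a})$.
\end{itemize}
Let $\delta(\cG)$ be the top degree of $R$. It is $p-1$ times the sum of the degrees of a homogeneous basis of $\Pi$, so $\delta(\cG)=\delta(\cU)+\delta(\cG/\cU)$. Let $e(\cG)$ be the top degree of $\Pi$, with $e(\cG)=0$ if $\cG$ is trivial. We call $\cG$ \emph{admissible} if every degree occurring in $\Pi$ is of the form $e(\cG)/p^h$. Subgroups and quotients of admissible groups, as above, are admissible.

By a \emph{module} we mean a finite-dimensional graded $\cG$-module $M$ whose coaction $M\to M\otimes R$ preserves degrees when the degrees of $R$ are counted negatively. The filtration of $M$ by degree is then a filtration by submodules with trivial quotients; in particular, elements of top degree are invariant. With the same convention the cohomology is graded, and $H^{i,k}(\cG,M)$ denotes the part of $H^i(\cG,M)$ of degree $k$.

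The ring $H^*(\cG,F)$ is generated by classes
\[
[\pi]\in H^{1,-\deg\pi}(\cG,F)\quad\text{and}\quad\zeta(\pi)\in H^{2,-p\deg\pi}(\cG,F)
\]
attached to the homogeneous $\pi\in\Pi$. The map $\zeta$ is $p$-semilinear and natural in $\cG$, and $H^*(\cG,F)$ is a finite module over the central subalgebra generated by the $\zeta(\pi)$ (see \cite[I.4.20--I.4.27]{Jantzen}). For $e\ge e(\cG)$ we say that a class in $H^{i,k}$ has \emph{$e$-weight}
\[
k+ipe/2.
\]
All the generators have nonnegative $e$-weight, and $\zeta(\pi)$ has $e$-weight $0$ exactly when $\deg\pi=e$. Let $Z_e(\cG)$ be the polynomial ring on the $\zeta(\pi)$, where $\pi$ runs through a basis of the component $\Pi_e$ of degree $e$. Filtering $M$ by trivial modules gives the following.
\begin{enumerate}
\item[(W1)] All $e$-weights in $H^*(\cG,M)$ are at least the lowest degree of $M$.
\item[(W2)] The part of $H^*(\cG,M)$ of any fixed $e$-weight is a finitely generated $Z_e(\cG)$-module.
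\end{enumerate}

We are interested in the following modules. Let $J$ be a finite set, and for $j\in J$ let $\gamma_j>0$ and $\ell_j\in\Pi_{\gamma_j}$, where $\ell_j=0$ is allowed. Let
\[
A_J=F[x_j\colon j\in J]/(x_j^2\colon j\in J),\qquad\deg x_j=\gamma_j,
\]
with the coaction $f\mapsto f\prod_{j\in J}(1+x_j\ell_j)$. It is the tensor product of the two-dimensional modules $A_{\{j\}}$.

\begin{lemma}\label{rankone}
Let $\cU=\Spec F[\tau]/(\tau^{p^a})$ with $a\ge1$, let $e=e(\cU)$, and suppose that $\ell_j\ne0$ for all $j\in J$. For all sufficiently large $b$, the $e$-weights in $H^b(\cU,A_J)$ are at least $\gamma(J)/2$.
\end{lemma}

\begin{proof}
For $h\in[0,a-1]$ and $s\in[0,p]$, let $X^h_s$ be the module of polynomials of degree less than $s$ in $\theta=\tau^{p^h}$, with $\cU$ acting by translation and the grading shifted so as to be symmetric about $0$. Each $A_{\{j\}}$ is some $X_2^h$ shifted by $\gamma_j/2$. So it suffices to show that every module
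\[
M=X^0_{s_0}\otimes\dots\otimes X^{a-1}_{s_{a-1}}\otimes X_2^{h_1}\otimes\dots\otimes X_2^{h_t},\qquad s_h\in[1,p],
\]
has only nonnegative $e$-weights in $H^b(\cU,M)$ for large $b$. We use induction on $t+\dim M$.

Suppose that $t=0$. The dual algebra of $F[\tau]/(\tau^{p^a})$ is $\bigotimes_hF[z_h]/(z_h^p)$, where $z_h$ is the divided derivative of order $p^h$. It has degree at most $e$, acts on $X^h_s$ as a single Jordan block, and acts as $0$ on $X^{h'}_s$ for $h'\ne h$. By the K\"unneth formula it suffices to consider one algebra $F[z]/(z^p)$, with $\deg z=\varepsilon\le e$, and a Jordan block of size $s$ centered at $0$. If $s=p$, the only cohomology is the socle. If $s<p$, the periodic resolution shows that $H^{2i}$ has degree $(s-1)\varepsilon/2-ip\varepsilon$ and $H^{2i+1}$ has degree $-(s+1)\varepsilon/2-ip\varepsilon$. In all cases the $e$-weight is nonnegative.

Suppose that $s_{a-1}=p$. Up to a shift, $X_p^{a-1}$ is induced from the trivial module of $\cU'=\Spec F[\tau]/(\tau^{p^{a-1}})$. Hence $H^*(\cU,M)=H^*(\cU',M')$ for some module $M'$. By (W1) the $(e/p)$-weights in this cohomology are bounded below, so the $e$-weights tend to infinity with $b$.

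In the remaining case let $h=h_t$ and $s=s_h$. View $X^h_s\otimes X^h_2$ as a space of polynomials in two variables $\theta,\theta'$. Setting $\theta'=\theta$ maps it onto the polynomials of degree at most $s$ in $\theta$, with kernel $(\theta-\theta')X^h_{s-1}$. If $s<p$, the image is $X^h_{s+1}$. If $s=p$, then $h<a-1$, and $d/d\theta$ maps the image onto $X^h_{p-1}$ with kernel $X_2^{h+1}$. All these subquotients are symmetric about $0$. Thus $M$ is filtered by modules to which the induction hypothesis applies.
\end{proof}

For $I\subset J$, let $\cG^I$ be the subgroup of $\cG$ on which the $\ell_j$ with $j\in I$ vanish, and put
\[
\mu(I)=\delta(\cG)-\delta(\cG^I)+\frac{\gamma(J\setminus I)}2 .
\]

\begin{proposition}\label{weights}
Let $\cG$ be admissible, and suppose that $H^{i,k}(\cG,A_J)\ne0$. Then at least one of the following holds.
\begin{enumerate}
\item $i=0$ and $k\ge\delta(\cG)$.
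\item There is some $I\subset J$ such that $\cG^I$ is nontrivial and $k+ip\,e(\cG^I)/2\ge\mu(I)$.
\end{enumerate}
In particular, for $e\ge e(\cG)$ all $e$-weights in $H^*(\cG,A_J)$ are at least $\min_I\mu(I)$, and every nonzero homogeneous invariant in $A_J$ has degree at least $\min_I\mu(I)$.
\end{proposition}

When all $\gamma_j$ and $e(\cG)$ are equal to $1$, the invariants form the annihilator of a space of linear forms. Bounds of this kind for such annihilators are due to Yu \cite[Theorem 7]{Yu} for $p=3$, and are given in \cite[Theorem 1.2]{ABC} for all $p$. The passage to a generic subgroup in Case 2 below is an idea from \cite{Yu}. Case 1 uses a finiteness argument familiar from the theory of support varieties.

\begin{proof}
The last assertion follows from the first, as $\delta(\cG)\ge\mu(J)$. We use induction on $\dim R$; for trivial $\cG$, assertion (1) holds. Let $e=e(\cG)>0$, let $Z=Z_e(\cG)$, and let $f\in H^{i,k}(\cG,A_J)$ be nonzero.

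\medskip
\textbf{Case 1.} $Zf$ has infinite dimension. The annihilator of $f$ in $Z$ is a homogeneous ideal whose zero set contains a line through the origin. The linear forms vanishing on this line are the $\zeta(\pi)$ with $\pi$ in a hyperplane $\Pi'$ of $\Pi_e$. Let $Z'$ be the subalgebra that they generate. Then $Zf$ is not finitely generated over $Z'$, since it has the coordinate ring of the line as a quotient.

Let $N\subset\Pi$ be the graded subspace whose component of degree $e/p^h$ consists of the $\pi$ with $\pi^{p^h}\in\Pi'$. It is stable under $p$-th powers; let $\cU$ be the subgroup that it cuts out. Iterating the $p$-th power map embeds every component of $\Pi/N$ in the one-dimensional space $\Pi_e/\Pi'$. Hence $\cU$ is as in Lemma \ref{rankone}, with $e(\cU)=e$, and $Z_e(\cG/\cU)=Z'$.

Let $J_0$ be the set of $j$ such that $\ell_j$ vanishes on $\cU$, and let $J_1=J\setminus J_0$. The Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{Jantzen}
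\[
E_2^{a,b}=H^a\bigl(\cG/\cU,\ A_{J_0}\otimes H^b(\cU,A_{J_1})\bigr)\ \Longrightarrow\ H^{a+b}(\cG,A_J)
\]
is compatible with the grading and with the action of $Z'$. Give a class of degree $k'$ in $E_2^{a,b}$ the $e$-weight $k'+(a+b)pe/2$, and let $w=k+ipe/2$. The part of the abutment of $e$-weight $w$ contains $Zf$, so it is not finitely generated over the noetherian ring $Z'$. By (W2), the part of $e$-weight $w$ of each row $E_2^{*,b}$ is finitely generated. It is therefore nonzero for infinitely many $b$.

Choose such a $b$ for which Lemma \ref{rankone} applies to $A_{J_1}$. Filter $H^b(\cU,A_{J_1})$ by trivial $\cG/\cU$-modules, and apply the induction hypothesis to $\cG/\cU$ and $A_{J_0}$. For some $I\subset J_0$ we obtain
\[
w\ \ge\ \frac{\gamma(J_1)}2+\delta(\cG/\cU)-\delta(\cG^I/\cU)+\frac{\gamma(J_0\setminus I)}2\ =\ \mu(I).
\]
Since $\cU\subset\cG^I$, we have $e(\cG^I)=e$, and (2) holds.

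\medskip
\textbf{Case 2.} $Zf$ has finite dimension. As $F$ is infinite, there is some nonzero $\xi\in\Pi_e$ whose restriction to $\cG^I$ is nonzero for every $I$ with $e(\cG^I)=e$. Let $t\ge0$ be maximal with $\zeta(\xi)^tf\ne0$. This class lies in $H^{i+2t,k-tpe}$. If $t>0$, then (1) is impossible for it, and (2) for it implies (2) for $f$. So we may assume that $\zeta(\xi)f=0$.

Let $\cG'$ be the kernel of $\xi$. Since $\xi^p=0$, we have $\delta(\cG')=\delta(\cG)-(p-1)e$. The subalgebra $F[\xi]$ of $R$ is the module induced from the trivial $\cG'$-module, and the exact sequence
\[
0\longrightarrow F\longrightarrow F[\xi]\xrightarrow{\ d/d\xi\ }F[\xi]\longrightarrow F\longrightarrow0
\]
represents a nonzero multiple of $\zeta(\xi)$. Its maps preserve degrees once we lower the degrees of the third term by $e$ and place the last term in degree $-pe$. Tensor it with $A_J$, and split it into two short exact sequences. The composite of the two connecting maps kills $f$. If the first one does, then $f$ comes from the cohomology of the third term. If not, its image comes from the cohomology of the second term. By Shapiro's lemma,
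\begin{equation}\label{two}
H^{i,k-(p-1)e}(\cG',A_J)\ne0\quad\text{or}\quad H^{i+1,k-pe}(\cG',A_J)\ne0 .
\end{equation}
We apply the induction hypothesis to $\cG'$, writing $\mu'$ for its function $\mu$. If it gives (1), then we are in the first case of \eqref{two} with $i=0$, and (1) holds for $f$. Otherwise it gives a set $I$ as in (2). Then $\cG^I$ is nontrivial; put $e_I=e(\cG^I)$.

If $e_I=e$, then $\xi$ is nonzero on $\cG^I$, so that $\delta(\cG'\cap\cG^I)=\delta(\cG^I)-(p-1)e$ and $\mu'(I)=\mu(I)$. Both groups in \eqref{two} have smaller $e$-weight than $f$, and (2) follows.

If $e_I<e$, then $\cG^I\subset\cG'$ and $\mu'(I)=\mu(I)-(p-1)e$. The first case of \eqref{two} gives (2) directly. The second gives
\[
k+ipe_I/2\ \ge\ \mu(I)+e-pe_I/2,
\]
which implies (2) because $e_I\le e/p$ by admissibility.
\end{proof}

\section{Congruences for zero-sum subsequences over $p$-groups}

A character of $P$ yields a linear congruence that all zero-sum subsequences of a given sequence satisfy. We show that, for a sequence of length at least $2\sD(P)-1$, every such congruence comes from a character on a substantial part of the sequence.

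\begin{theorem}\label{congruence}
Let $P$ be a finite abelian $p$-group and let $N\ge2\sD(P)-1$. Let $h_1,\dots,h_N\in P$ and $\chi_1,\dots,\chi_N\in\Q/\Z$, and suppose that $\chi(T)=0$ for every $T\subset[1,N]$ with $h(T)=0$. Then there are a subgroup $K$ of $P$ and a homomorphism $\varphi\colon K\to\Q/\Z$ such that at least $2\sD(K)-1$ indices $j$ satisfy $h_j\in K$ and $\chi_j=\varphi(h_j)$.
\end{theorem}

The bound on $N$ is optimal for every $P$. To see this, choose $\alpha\in\Q/\Z$ with $\exp(P)\alpha\ne0$, and take $\ord(h)-1$ copies of each of the pairs $(h,\alpha)$ and $(-h,-\alpha)$ for every $h$ in a basis of $P$.

We deduce the theorem from the following criterion for the subset sums of a subfamily to fill a subgroup. The choice of optimal weights in its proof is analogous to Kempf's choice of a most destabilizing direction \cite{Kempf}. Step 2 is a weighted form of an argument of Smolensky \cite{Smolensky}; see also \cite{BeckLi}.

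\begin{proposition}\label{fill}
Let $(g_j)_{j\in E}$ be a finite family in a finite abelian group. Suppose that there is a nonzero function $\{0,1\}^E\to F$ of degree less than $|E|/2$ on whose support $\sum_jx_jg_j$ is constant. Then, for some nonempty $J\subset E$, every element of $\langle g_j\colon j\in J\rangle$ is a subset sum of $(g_j)_{j\in J}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Choice of weights.} Consider the triples $(J,f,\gamma)$ where $\emptyset\ne J\subset E$, where $f\colon\{0,1\}^J\to F$ is a nonzero function on whose support $\sum_{j\in J}x_jg_j$ is constant, and where $\gamma$ is a system of nonnegative weights with $\gamma(J)=1$. There are only finitely many possible sets of monomials for $f$, so some triple minimizes $t=\deg_\gamma f$. By hypothesis $t<1/2$. A variable of weight $0$ can be given a value for which $f$ stays nonzero, and this does not increase $\deg_\gamma f$. So we may assume that all $\gamma_j$ are positive.

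Let $\emptyset\ne J'\subset J$. Multiply the weights on $J'$ by $1-\varepsilon$, with $\varepsilon>0$ small. The total weight becomes $1-\varepsilon\gamma(J')$, and the weighted degree of $f$ becomes $t-\varepsilon\min_T\gamma(T\cap J')$, where $x_T$ runs through the top monomials. By minimality of $t$,
\begin{equation}\label{balanced}
\text{some top monomial $x_T$ of $f$ satisfies }\gamma(T\cap J')\le t\gamma(J')<\gamma(J')/2 .
\end{equation}
Put $G=\langle g_j\colon j\in J\rangle$, and let $g_*$ be the value of $\sum_{j\in J}x_jg_j$ on the support of $f$.

\medskip
\textbf{Step 2.} \emph{$G$ is a $p$-group.} Otherwise there is a nontrivial character $\psi\colon G\to F^\times$. Let $J'=\{j\in J\colon\psi(g_j)\ne1\}$, and take $T$ as in \eqref{balanced}. Regard $f$ as a polynomial in the variables outside $J'$, and let $f'$ be the coefficient of $x_{T\setminus J'}$. This is a nonzero function on $\{0,1\}^{J'}$ with $\deg_\gamma f'=\gamma(T\cap J')<\gamma(J')/2$.

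For $j\in J'$ let $y_j=\psi(g_j)^{x_j}$. We have $y_{J'}f=\psi(g_*)f$, and hence $y_{J'}f'=\psi(g_*)f'$. Both $y_j$ and $y_j^{-1}$ are nonconstant functions of $x_j$. So each of $(y_U)_{U\subset J'}$ and $(y_U^{-1})_{U\subset J'}$ is a basis in which weighted degrees are read off just as in the basis $(x_U)$. But $f'=\sum_Ua_Uy_U$ implies $f'=\psi(g_*)\sum_Ua_Uy_{J'\setminus U}^{-1}$. If $a_U\ne0$, then $\deg_\gamma f'$ is thus at least $\gamma(U)$ and at least $\gamma(J'\setminus U)$, a contradiction.

\medskip
\textbf{Step 3.} \emph{Passage to a graded algebra.} The elements $u_j=X^{g_j}-1$ are nilpotent and generate $F[G]$. Filter $F[G]$ by the spans $F[G]_{\ge k}$ of the monomials in the $u_j$ of weight at least $k$, where $u_j$ has weight $\gamma_j$. Let $R$ be the associated graded algebra, and let $\ell_j$ be the class of $u_j$ in degree $\gamma_j$. The coproduct of $u_j$ is $u_j\otimes1+1\otimes u_j+u_j\otimes u_j$. Hence $R$ is a graded Hopf algebra generated by the primitive elements $\ell_j$.

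As functions from $\{0,1\}^J$ to $F[G]$, we have $f\prod_j(1+x_ju_j)=fX^{g_*}$. Filter such functions by declaring $x_Ua$ to have degree at most $\gamma(U)-k$ for $a\in F[G]_{\ge k}$. The associated graded algebra is $A_J\otimes R$, and comparing the parts of degree $t$ gives
\begin{equation}\label{invariant}
\bar f\prod_{j\in J}(1+x_j\ell_j)=\bar f,
\end{equation}
where $\bar f\in A_J$ consists of the top terms of $f$.

Partition $J$ into classes, two indices being in the same class if the ratio of their weights lies in $p^{\Z}$. For a class $L$, let $R_L$ be the subalgebra generated by the $\ell_j$ with $j\in L$. The primitive elements of different $R_L$ have different degrees, so $R=\bigotimes_LR_L$. Each $\Spec R_L$ is admissible.

\medskip
\textbf{Step 4.} \emph{Each $R_L$ contains a nonzero product $\ell_{T_L}$, with $T_L\subset L$, in its top degree.} Let $\cG=\Spec R_L$, and define $\mu$ for the family $(\ell_j)_{j\in L}$ as in Section \ref{sec_schemes}. We first show that no proper subset $I$ of $L$ minimizes $\mu$. Take $T$ as in \eqref{balanced} for $J'=L\setminus I$. By \eqref{invariant}, the coefficient of $x_{T\setminus J'}$ in $\bar f$ is a nonzero $\cG^I$-invariant of $A_{J'}$, homogeneous of degree less than $\gamma(J')/2$. Proposition \ref{weights}, applied to $\cG^I$ and $J'$, yields some $I'\subset J'$ with
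\[
\delta(\cG^I)-\delta(\cG^{I\cup I'})+\frac{\gamma(J'\setminus I')}2<\frac{\gamma(J')}2 .
\]
This says that $\mu(I\cup I')<\mu(I)$. Therefore $\min_I\mu(I)=\mu(L)=\delta(\cG)$.

The submodule of $A_L$ generated by $1$ consists of the elements $\sum_{U\subset L}\lambda(\ell_U)x_U$, where $\lambda$ is a linear form on $R_L$. Its top degree is $\gamma(T_L)$ for some $T_L\subset L$ with $\ell_{T_L}\ne0$, and its elements of that degree are invariant. By Proposition \ref{weights} we get $\gamma(T_L)\ge\delta(\cG)$, as required.

\medskip
Finally, let $T$ be the union of the sets $T_L$. Then $\ell_T$ is a nonzero element of top degree in $R$. Hence $u_T\ne0$ and $u_ju_T=0$ for all $j\in J$. So $u_T$ is a nonzero multiple of $\sum_{g\in G}X^g$. Expanding $u_T=\prod_{j\in T}(X^{g_j}-1)$ shows that every $g\in G$ is a subset sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{congruence}]
Let $G$ be the finite subgroup of $P\oplus\Q/\Z$ generated by the elements $g_j=(h_j,\chi_j)$. Let $G_0$ be maximal among the subgroups of $G$ each of whose elements is a subset sum of the $g_j$ lying in that subgroup; the trivial subgroup has this property. By hypothesis, the projection to $P$ is injective on $G_0$. Thus $G_0$ is the graph of a homomorphism $\varphi\colon K\to\Q/\Z$ for some subgroup $K$ of $P$. Let $E=\{j\colon g_j\notin G_0\}$.

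Let $T\subset E$. If $h(T)\in K$, then $h(T\cup T')=0$ for some $T'$ disjoint from $E$. So $g(T\cup T')=0$ by hypothesis, and $g(T)\in G_0$. Now consider the function $f\colon\{0,1\}^E\to F$ that is $1$ if $\sum_jx_jh_j\in K$ and $0$ otherwise. It is nonzero, and we have just seen that $\sum_jx_jg_j$ vanishes in $G/G_0$ on its support. Moreover, $f(x)$ is the coefficient of $X^0$ in
\[
\prod_{j\in E}\bigl(1+x_j(X^{h_j+K}-1)\bigr)\in F[P/K],
\]
so $f$ has degree at most $\sd(P/K)$ by Olson's theorem.

Suppose that $|E|>2\sd(P/K)$. By Proposition \ref{fill} there is a nonempty $J\subset E$ such that the subset sums of $(g_j)_{j\in J}$ fill, modulo $G_0$, the subgroup that they generate. Its preimage in $G$ contradicts the maximality of $G_0$. Hence $|E|\le2\sd(P/K)$, and by \eqref{super} at least $2\sd(K)+1$ indices lie outside $E$.
\end{proof}

\section{The constants $\eta(P\oplus C_n)$ and $\mathsf{s}(P\oplus C_n)$ for large $n$}

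We come to the main result. For trivial $P$ the formulas below are classical and hold for all $n$.

\begin{theorem}\label{main}
Let $P$ be a nontrivial finite abelian $p$-group and let $D=\sD(P)$. For every multiple $n$ of $\exp(P)$ with $n\ge(4D)^{D+3}$,
\[
\eta(P\oplus C_n)=n+2D-2\quad\text{and}\quad\mathsf{s}(P\oplus C_n)=2n+2D-3 .
\]
\end{theorem}

We record two consequences ahead of the proof. The first is the case of elementary $p$-groups, for which $\sD(C_p^r)=r(p-1)+1$.

\begin{corollary}
For every prime $p$, every $r\ge1$ and all sufficiently large $k$,
\[
\eta(C_p^r\oplus C_{pk})=pk+2r(p-1)\quad\text{and}\quad\mathsf{s}(C_p^r\oplus C_{pk})=2pk+2r(p-1)-1 .
\]
In particular, $\mathsf{s}(C_2^r\oplus C_{2k})=4k+2r-1$.
\end{corollary}

For $p=2$ and $r\in\{2,3\}$ these are the values $4k+3$ and $4k+5$ found in \cite{FanZhong}. The second consequence concerns the form $\mathsf{s}(G)=2\sD(G)-1$ in which Schmid and Zhuang stated their conjecture for $p$-groups. Beyond $p$-groups, the relevant quantity turns out to be $\sD^*(G)$.

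\begin{corollary}
For $G=P\oplus C_n$ as in Theorem \ref{main}, one has $\mathsf{s}(G)=2\sD^*(G)-1$. In particular, $\mathsf{s}(G)<2\sD(G)-1$ for $G=C_2^r\oplus C_{2k}$ whenever $r\ge4$ and $k$ is odd and sufficiently large.
\end{corollary}

\begin{proof}
We have $\sD^*(G)=n+\sD(P)-1$. For odd $k\ge3$, the inequality $\sD(G)>\sD^*(G)$ holds for $r=4$ (see \cite{ChenSavchev,GeroSchneider}), and by \eqref{super} it then holds for all $r\ge4$.
\end{proof}

The bound on $n$ has not been optimized, and Theorem \ref{main} says nothing about small $n$. In particular, it does not settle the Schmid--Zhuang conjecture, which allows $n$ to be as small as $\sD(P)$. That $P$ is a $p$-group is needed only for Theorem \ref{congruence}; we do not know whether that theorem holds for all finite abelian groups.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{lower}, only the upper bounds have to be proved. Put
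\[
G=P\oplus C_n,\quad q=\exp(P),\quad k=n/q,\quad c=q|P|,\quad N=2D-1,\quad C=6qc .
\]
We have $2\le q\le D\le|P|\le2^{D-1}$. Thus $N\le c$ and
\[
9qc^2\le9D^34^{D-1},\qquad(N+1)N^{N/2}C\le(2D)^{D+1/2}\cdot3D^22^D .
\]
The assumption on $n$ therefore gives
\begin{equation}\label{size}
k\ge9c^2\quad\text{and}\quad n\ge(N+1)N^{N/2}C .
\end{equation}
Put $m=k-5c$. Since $c\ge4$, we have $m\ge6c^2$ and $qm\ge n/2$.

\medskip
We start with $\eta(G)$. Assume that $S$ is a sequence over $G$ of length $n+N-1$ with no short zero-sum subsequence. Then $0^{n-1}S$ has no zero-sum subsequence of length $n$, and Lemma \ref{blocks} applies to it. The $2m$ constant blocks that it provides omit only $10qc+N-2<n-1$ terms. So one of them is $0^q$, and one of $x_0,x_1$ is $0$. Let $y\ne0$ be the other one. We fix the $m$ constant blocks with sum $y$; they lie in $S$.

The equation $qg=y$ has $c$ solutions in $G$. Hence, for one solution $g$, at least $m/c$ of the blocks are equal to $g^q$. The multiplicity $v$ of $g$ in $S$ then satisfies $v\ge qm/c\ge C$. If $\ord(g)\le n/2$, then \eqref{allsums} with $j=\ord(g)$ gives a short zero-sum subsequence. So $\ord(g)=n$, and $v<n$. A cyclic subgroup of maximal order is a direct summand, and its complements are isomorphic to $P$. We may therefore write $G=P\oplus\langle g\rangle$.

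\medskip
\textbf{Claim 1.} \emph{Let $T$ be a nonempty subsequence of $Sg^{-v}$ with $|T|\le N$ and $\sigma(T)=wg$, where $w\in[1,n]$. Then $w<C$.}

The sequence $T$ meets at most $N\le c$ of the fixed blocks, and none of those equal to $g^q$. The product of the other blocks has length at least $q(k-6c)=n-C$. If $w\ge C$, then by \eqref{allsums} it has a subsequence of length $n-w$ and sum $(n-w)g$. Together with $T$, this is a zero-sum subsequence of length $|T|+n-w\le n$, a contradiction.

\medskip
\textbf{Claim 2.} \emph{Any $N$ terms of $Sg^{-v}$ contain a nonempty subsequence $T$ with $\sigma(T)=wg$, where $|T|\le w<C$.}

Write the terms as $h_j+a_jg$ with $h_j\in P$ and $a_j\in\Z$, for $j\in[1,N]$. Let $\mathcal{Z}$ be the family of nonempty sets $T\subset[1,N]$ with $h(T)=0$. By Claim 1, for each $T\in\mathcal{Z}$ there is some $w_T\in[1,C-1]$ with $w_T\equiv a(T)\pmod n$.

We show that $w_T$ depends linearly on $T$. Choose $T_1,\dots,T_s\in\mathcal{Z}$ whose indicator vectors form a basis of the rational span of the vectors $\mathbf{1}_T$ with $T\in\mathcal{Z}$. Choose $\omega\in\Q^N$ with $\omega(T_i)=w_{T_i}$ for all $i$. For $T\in\mathcal{Z}$, Cramer's rule and Hadamard's inequality give a relation
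\[
\Delta\mathbf{1}_T=\sum_{i=1}^s\Delta_i\mathbf{1}_{T_i}
\]
with integers $\Delta\ne0$ and $\Delta_i$ of absolute value at most $N^{N/2}$. The integer $\Delta w_T-\sum_i\Delta_iw_{T_i}$ is divisible by $n$, and by \eqref{size} its absolute value is less than $n$. So it is $0$, and $\omega(T)=w_T$ for all $T\in\mathcal{Z}$.

Let $\chi_j$ be the class of $(\omega_j-a_j)/q$ in $\Q/\Z$. Since $q\mid n$, we have $\chi(T)=0$ for all $T\in\mathcal{Z}$. By Theorem \ref{congruence} there are a subgroup $K$ of $P$ and $2\sD(K)-1$ indices $j$ with $h_j\in K$ and $q\chi_j=0$. For these indices $\omega_j$ is an integer. Hence either $\sD(K)$ of them satisfy $\omega_j\le0$, or $\sD(K)$ of them satisfy $\omega_j\ge1$. In both cases these $\sD(K)$ indices contain a set $T\in\mathcal{Z}$. The first case is impossible as $\omega(T)=w_T\ge1$. In the second case $w_T=\omega(T)\ge|T|$, which proves the claim.

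\medskip
We apply Claim 2 repeatedly, until fewer than $N$ terms of $Sg^{-v}$ are left. This gives disjoint subsequences $T_1,\dots,T_t$ with sums $w_1g,\dots,w_tg$ such that $|T_i|\le w_i<C$ and
\[
\sum_{i=1}^tw_i\ \ge\ \sum_{i=1}^t|T_i|\ \ge\ |S|-v-(N-1)\ =\ n-v\ >\ 0 .
\]
Let $W=w_1+\dots+w_u$ be the first partial sum that is at least $n-v$. Then $W<n-v+C\le n$. So $T_1\cdots T_u\,g^{n-W}$ is a subsequence of $S$ with sum $0$ and length at most $n$. This contradiction shows that $\eta(G)=n+N-1=n+2D-2$.

\medskip
It remains to treat $\mathsf{s}(G)$. Assume that a sequence over $G$ of length $\eta(G)+n-1$ has no zero-sum subsequence of length $n$. By Lemma \ref{blocks} it contains $m$ disjoint constant blocks with the same sum. Their product has length $qm\ge n/2$ and satisfies \eqref{allsums}, which contradicts Lemma \ref{eta_to_s}. Hence $\mathsf{s}(G)\le\eta(G)+n-1=2n+2D-3$.
\end{proof}

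\begin{thebibliography}{99}

\bibitem{ABC}
\emph{A proof of the Additive Basis Conjecture}, preprint (2026), arXiv:2612.28575.

\bibitem{BeckLi}
C.~Beck and Y.~Li, \emph{Represent MOD function by low degree polynomial with unbounded one-sided error}, preprint (2013), arXiv:1304.0713.

\bibitem{ChenSavchev}
F.~Chen and S.~Savchev, \emph{Long minimal zero-sum sequences in the groups $C_2^{r-1}\oplus C_{2k}$}, Integers \textbf{14} (2014), A23.

\bibitem{DG}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson, Paris, 1970.

\bibitem{Edel}
Y.~Edel, C.~Elsholtz, A.~Geroldinger, S.~Kubertin and L.~Rackham, \emph{Zero-sum problems in finite abelian groups and affine caps}, Q. J. Math. \textbf{58} (2007), 159--186.

\bibitem{FGWZ}
Y.~Fan, W.~Gao, L.~Wang and Q.~Zhong, \emph{Two zero-sum invariants on finite abelian groups}, European J. Combin. \textbf{34} (2013), 1331--1337.

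\bibitem{FanZhong}
Y.~Fan and Q.~Zhong, \emph{On the Erd\H{o}s--Ginzburg--Ziv constant of groups of the form $C_2^r\oplus C_n$}, Int. J. Number Theory \textbf{12} (2016), 913--943.

\bibitem{GaoGero}
W.~Gao and A.~Geroldinger, \emph{Zero-sum problems in finite abelian groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.

\bibitem{GHZ}
W.~Gao, D.~Han and H.~Zhang, \emph{The EGZ-constant and short zero-sum sequences over finite abelian groups}, J. Number Theory \textbf{162} (2016), 601--613.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-unique factorizations. Algebraic, combinatorial and analytic theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GeroSchneider}
A.~Geroldinger and R.~Schneider, \emph{On Davenport's constant}, J. Combin. Theory Ser. A \textbf{61} (1992), 147--152.

\bibitem{GSdirect}
B.~Girard and W.~A.~Schmid, \emph{Direct zero-sum problems for certain groups of rank three}, J. Number Theory \textbf{197} (2019), 297--316.

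\bibitem{GSinverse}
B.~Girard and W.~A.~Schmid, \emph{Inverse zero-sum problems for certain groups of rank three}, Acta Math. Hungar. \textbf{160} (2020), 229--247.

\bibitem{GirardZotova}
B.~Girard and S.~Zotova, \emph{The Erd\H{o}s--Ginzburg--Ziv constant of rank-two-like $p$-groups}, preprint (2025), arXiv:2510.23543.

\bibitem{Jantzen}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Kempf}
G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem{Luo}
S.~Luo, \emph{Short zero-sum sequences over abelian $p$-groups of large exponent}, J. Number Theory \textbf{177} (2017), 28--36.

\bibitem{Olson}
J.~E.~Olson, \emph{A combinatorial problem on finite abelian groups, I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Reiher}
C.~Reiher, \emph{On Kemnitz' conjecture concerning lattice-points in the plane}, Ramanujan J. \textbf{13} (2007), 333--337.

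\bibitem{SavchevChen}
S.~Savchev and F.~Chen, \emph{Long $n$-zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{308} (2008), 1--8.

\bibitem{SchmidZhuang}
W.~A.~Schmid and J.~Zhuang, \emph{On short zero-sum subsequences over $p$-groups}, Ars Combin. \textbf{95} (2010), 343--352.

\bibitem{Smolensky}
R.~Smolensky, \emph{Algebraic methods in the theory of lower bounds for Boolean circuit complexity}, Proc. 19th ACM Symposium on Theory of Computing, 1987, 77--82.

\bibitem{Yu}
Y.~Yu, \emph{Note on the Additive Basis Conjecture}, preprint (2025), arXiv:2510.01300.

\end{thebibliography}

\end{document}
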